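\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\inprod}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Fast Decoding from One-Bit Measurements by Majority Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
One-bit compressed sensing asks for an approximation of a nearly $k$-sparse unit vector $x\in\mathbb{R}^n$ from the signs of the entries of $Ax$. Nakos showed that, in the for-each model, $\Oh(k\log n(\log k+\log\log n)+\delta^{-2}k)$ signs suffice for squared error $\Oh(\|x_{tail(k)}\|_2^2)+\delta$, with decoding time polylogarithmic in $n$. We give a short, self-contained proof of this theorem. Our decoder spells out a list of indices by majority votes, computes one average for each index in the list, and keeps the $k$ largest. It uses no tree search, error-correcting code, expander or convex program, and the analysis needs only the inequalities of Markov, Chebyshev and Chernoff.
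\end{abstract}

\section{Introduction}

\subsection{Standard Compressed Sensing}

A vector $x\in\mathbb{R}^n$ that is close to being $k$-sparse can be approximately reconstructed from $\Oh(k\log(n/k))$ linear measurements \cite{CT05,Don06}. Guarantees come in two kinds. In the \emph{for-all} model one matrix has to serve every signal. In the \emph{for-each} model, which is the subject of this paper, the signal is fixed first and the matrix is then drawn at random.

The basic for-each scheme is the Count-Sketch \cite{CCF02}, which hashes coordinates into $\Oh(k)$ buckets and adds up each bucket with random signs. Its decoder examines all $n$ coordinates. This scan can be avoided by searching a tree of intervals, known as the dyadic trick \cite{CM05}, or by \emph{bit tests}, in which a bucket reveals the binary expansion of the index that dominates it \cite{CM06,GLPS12}.

\subsection{One-Bit Compressed Sensing}

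Boufounos and Baraniuk \cite{BB08} proposed keeping only the sign of each measurement. The length of $x$ is then lost, so one takes $\|x\|_2=1$. Plan and Vershynin \cite{PV13} recover a sparse $x$ up to squared error $\delta$ from $\Oh(\delta^{-2}k\log(n/k))$ Gaussian measurements with a convex program. Thresholding decoders are analyzed in \cite{ZYJ14,She20}, and Chen and Maleki \cite{ChM26} recently proved an $\ell_2/\ell_2$ guarantee for an iterative one. Haupt and Baraniuk \cite{HB11} recover the support from the signs of a Count-Sketch. All these decoders take $\Omega(n)$ time.

Nakos \cite{Nak16} obtained sublinear decoding time for arbitrary unit vectors. His proof has three parts: a one-bit test that accepts intervals containing a heavy coordinate and rejects light intervals, an induction down the dyadic tree that keeps $\Oh(k)$ intervals per level, and the theorem of \cite{PV13} applied to the surviving coordinates. In \cite{Nak17} he reduced the number of measurements to $\Oh(k\log n+\delta^{-2}k)$ using the expander-based clustering of \cite{LNNT16}. That paper also streamlines the test and runs it on a tree of larger degree. This is the simplest earlier route to the theorem that we know of, and it has the same three parts.

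\subsection{Group Testing}

In group testing one looks for $k$ defective items among $n$, and a test reports whether a chosen set contains a defective. Bit tests are common here too, and Li and Mazumdar \cite{LM25} carry them over to one-bit support recovery of exactly sparse vectors. The construction closest to our first stage is the \emph{bit-mixing coding} of Bondorf, Chen, Scarlett, Yu and Zhao \cite{BCSYZ19}. There, every item draws its pattern of tests from a small common pool, and a codeword for its index is written along that pattern. The decoder can then go through the pool instead of the items. We borrow this idea. Related uses of hashing to a small universe appear in \cite{PS12,LNNT16}, and we take the word ``name'' from the latter.

\subsection{Our Results}

We reprove the main result of \cite{Nak16}, its Theorem 1: there is a scheme that achieves
\[ \|x-\hat x\|_2^2\le C\|x_{tail(k)}\|_2^2+\delta \]
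for each unit vector $x$ with probability $1-\Oh(1/k)$, uses $\Oh(k\log n(\log k+\log\log n)+\delta^{-2}k)$ one-bit measurements, and decodes in time $poly(k,\log n,1/\delta)$.\footnote{We follow the statement in the arXiv version. The time is written there as $poly(k,\log n)$, leaving implicit the dependence on $\delta$ of a decoder that reads $\delta^{-2}k$ signs.} We do this with a different matrix and decoder, which are simpler to analyze for the following reasons.

\begin{itemize}
\item The first stage rejects nothing. We only show that heavy coordinates enter a list, so there is no analysis of light coordinates and no induction.
\item The second stage estimates each listed coordinate by a sample mean. A scalar tail bound replaces the theorem of \cite{PV13}, and the same bound handles the votes of the first stage.
\end{itemize}

The proof also gives $C=4$, a $k$-sparse output, and a measurement count that is linear in $1/\delta$. We do not recover the stronger measurement and probability bounds of \cite{Nak17}, and we make no attempt to optimize the polynomial in the decoding time.

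\begin{table}[ht]
\centering
\small
\begin{tabular}{| c c c c |}
\hline
Algorithm & Measurements & First stage & Second stage\\
\hline\hline
\cite{Nak16} & $\Oh(k\log n(\log k+\log\log n)+\delta^{-2}k)$ & dyadic tree & convex program\\
\hline
\cite{Nak17} & $\Oh(k\log n+\delta^{-2}k)$ & tree or expander & convex program\\
\hline
This paper & $\Oh(k(\log n+\delta^{-1})(\log k+\log\log n))$ & majority votes & averages\\
\hline
\end{tabular}
\caption{For-each $\delta$-$\ell_2/\ell_2$ schemes with sublinear decoding time. The bound in the last row is at most a constant times the bound in the first.}
\end{table}

\section{Preliminaries}

We let $\sign(t)$ be $1$ for $t\ge0$ and $-1$ otherwise, and apply it to vectors entrywise. We write $\log$ for the base-$2$ logarithm. The vector $x_S$ agrees with $x$ on $S$ and is zero elsewhere. The set $head(k)$ consists of $k$ coordinates of $x$ of largest magnitude, and $tail(k)$ is its complement. Ties are always broken arbitrarily. As in \cite{Nak16}, the decoder has random access to the random choices that define the matrix, and arithmetic has unit cost.

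\begin{definition}
A random matrix $A$ and a decoder satisfy the $\delta$-$\ell_2/\ell_2$ guarantee with probability $1-p$ if, for every fixed unit vector $x\in\mathbb{R}^n$, the output $\hat x$ on input $\sign(Ax)$ obeys $\|x-\hat x\|_2^2\le C\|x_{tail(k)}\|_2^2+\delta$ with probability at least $1-p$. Here $C$ is an absolute constant.
\end{definition}

We assume $n=2^\ell$ with $\ell\ge2$. This loses nothing: pad $x$ with zeros and delete the added coordinates from the output. Each index $j\in[n]$ is identified with a distinct string $(j[1],\dots,j[\ell])\in\{-1,1\}^\ell$, and we put $j[0]=1$ for all $j$.

We need one standard Chernoff bound, whose proof we include.

\begin{lemma}\label{chernoff}
Let $X$ have mean $\mu$, and suppose that either $|X|=1$ always or $|X|$ is distributed as the absolute value of a standard Gaussian. If $\bar X$ is the average of $s$ independent copies of $X$, then $\Prob[|\bar X-\mu|\ge t]\le 2e^{-st^2/8}$ for all $t>0$.
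\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$. By Jensen's inequality, the symmetry of $X-X'$, and the fact that $\cosh$ is convex and even,
\[ \E e^{\lambda(X-\mu)}\le \E e^{\lambda(X-X')}=\E\cosh(\lambda(X-X'))\le\E\cosh(2\lambda|X|)\le e^{2\lambda^2}. \]
Markov's inequality for $e^{\lambda s(\bar X-\mu)}$ with $\lambda=\pm t/4$ bounds each tail by $e^{-st^2/8}$.
\end{proof}

\subsection{Overview of techniques}

Suppose that coordinate $i$ dominates its bucket in a Count-Sketch. Measure the bucket twice with the same random signs, the second time multiplying each $x_j$ by $j[b]$. The product of the two observed signs is then likely to be $i[b]$. (Reusing random coefficients so that signs can be compared is also central to \cite{Nak16}.) We would like to take a majority of these votes over independent rounds of hashing. The obstacle is that, without knowing $i$, we do not know which bucket to consult in each round.

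We therefore give every coordinate a random name out of $N=poly(k,\log n)$ possibilities, and hash names instead of coordinates. A name determines a bucket in every round, so the decoder can hold the vote for every name. Most names produce a meaningless index, but the name of a heavy coordinate produces that coordinate.

The resulting list has up to $N$ entries, rather than the $\Oh(k)$ of \cite{Nak16,Nak17}. There is no need to shorten it. Estimating every entry to within $\Oh(\sqrt{\delta/k})$ takes $\Oh(\delta^{-1}k\log N)$ measurements, and
\[ \delta^{-1}k\log N\le \delta^{-2}k+k\log^2N \]
is already within the budget of the theorem. The individual tools are known. Our contribution is to combine them, and to observe that this inequality makes the control of false positives unnecessary.

\section{For-each $\delta$-$\ell_2/\ell_2$ One-Bit Compressed Sensing}

Let $1\le k\le n$, $0<\delta\le1$ and $0<p\le 1/2$. The numbers of buckets, names, rounds and Gaussian rows are, respectively,
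\[ B=32k,\qquad N=\Big\lceil\frac{96k^2}{p}\Big\rceil,\qquad R=\Big\lceil32\ln\frac{6k\ell}{p}\Big\rceil,\qquad m=\Big\lceil\frac{36\pi k}{\delta}\ln\frac{6N}{p}\Big\rceil. \]
Choose, uniformly and independently, a naming function $h:[n]\to[N]$ and, for every round $r\in[R]$, a function $f_r:[N]\to[B]$ and signs $\sigma_{r,1},\dots,\sigma_{r,n}\in\{-1,1\}$.

The sensing matrix $A$ stacks two matrices $E$ and $G$. The matrix $E$ has a row for each round $r\in[R]$, bucket $q\in[B]$ and position $b\in\{0,1,\dots,\ell\}$, which yields the measurement
\[ y_{r,q,b}=\sign\Big(\sum_{j:\ f_r(h(j))=q} j[b]\,\sigma_{r,j}\,x_j\Big). \]
The matrix $G\in\mathbb{R}^{m\times n}$ is independent of these choices and has independent standard Gaussian entries. It yields the measurements $u=\sign(Gx)$.

\begin{algorithm}[ht]
\caption{Majority-Vote Decoder}
\label{dec}
\begin{algorithmic}
\FOR{each name $a\in[N]$}
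\STATE Let $c_a\in[n]$ be the index with $c_a[b]=\sign\big(\sum_{r=1}^R y_{r,f_r(a),0}\cdot y_{r,f_r(a),b}\big)$ for $b=1,\dots,\ell$.
\ENDFOR
\STATE $L\leftarrow\{c_1,\dots,c_N\}$.
\STATE $z_j\leftarrow\sqrt{\pi/2}\cdot\frac1m\sum_{t=1}^m u_tG_{t,j}$ for each $j\in L$.
\STATE $S\leftarrow$ the $\min(k,|L|)$ elements of $L$ with largest $|z_j|$.
\STATE Output $\hat x=z_S$, as a list of indices and values.
\end{algorithmic}
\end{algorithm}

We can now state the theorem.

\begin{theorem}\label{main}
For every unit vector $x\in\mathbb{R}^n$, with probability at least $1-p$, Algorithm~\ref{dec} returns a $k$-sparse vector $\hat x$ with
\[ \|x-\hat x\|_2^2\le4\|x_{tail(k)}\|_2^2+\delta. \]
With $\Lambda=\log(p^{-1}k\log n)$, the matrix $A$ has $\Oh(k(\log n+\delta^{-1})\Lambda)$ rows and the decoding time is $\Oh(p^{-1}k^2(\log n+\delta^{-1}k)\Lambda)$.

In particular, for $p=1/(k\log n)$ the $\delta$-$\ell_2/\ell_2$ guarantee holds with probability at least $1-1/k$, using $\Oh(k\log n(\log k+\log\log n)+\delta^{-2}k)$ measurements and $poly(k,\log n,1/\delta)$ decoding time.
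\end{theorem}

From now on the unit vector $x$ is fixed.

\begin{definition}
The set of heavy coordinates is $H=\{i\in head(k):\ x_i^2>\frac1k\|x_{tail(k)}\|_2^2\}$.
\end{definition}

Each of the at most $k$ coordinates in $head(k)\setminus H$ has square at most $\frac1k\|x_{tail(k)}\|_2^2$, so
\begin{equation}\label{light}
|H|\le k\qquad\text{and}\qquad\|x_{[n]\setminus H}\|_2^2\le2\|x_{tail(k)}\|_2^2.
\end{equation}
We prove one lemma for each stage.

\begin{lemma}\label{list}
With probability at least $1-2p/3$, we have $H\subseteq L$.
\end{lemma}

\begin{proof}
Fix $i\in H$ and let $a=h(i)$. It suffices to show that $\Prob[c_a\ne i]\le 2p/(3k)$.

Since $x_i\neq0$, we may give each coordinate $j$ the weight $w_j=\min(1,x_j^2/x_i^2)$. The head has total weight at most $k$, and so does the tail because $i$ is heavy. Thus $\sum_jw_j\le2k$. For any fixed set $J\subseteq[n]$, round $r$ and position $b$,
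\begin{equation}\label{cheb}
\Prob\Big[\,\Big|\sum_{j\in J}j[b]\,\sigma_{r,j}\,x_j\Big|\ge|x_i|\,\Big]\le\sum_{j\in J}w_j.
\end{equation}
Indeed, this is trivial if some $j\in J$ has weight $1$, and otherwise it is Chebyshev's inequality.

Let $W$ be the total weight of the coordinates other than $i$ that have name $a$. Then $\E W\le2k/N$, so Markov's inequality gives $\Prob[W>1/16]\le32k/N\le p/(3k)$. Condition on any $h$ with $W\le1/16$. The rounds remain independent and identically distributed.

In round $r$, let $J$ be the set of coordinates other than $i$ in bucket $f_r(a)$. This set is independent of the signs. A coordinate whose name is not $a$ belongs to it with probability $1/B$, so its expected weight is at most $W+2k/B\le1/8$. By \eqref{cheb}, for each $b\in\{0,\dots,\ell\}$, with probability at least $7/8$ the term of $i$ is larger in magnitude than the sum of the other terms, in which case
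\[ y_{r,f_r(a),b}=i[b]\cdot\sign(\sigma_{r,i}\,x_i). \]
Use this at position $0$ and at a position $b\ge1$. The vote $y_{r,f_r(a),0}\cdot y_{r,f_r(a),b}$ then equals $i[b]$ with probability at least $3/4$, so its product with $i[b]$ has mean at least $1/2$. Lemma~\ref{chernoff} with $t=1/2$ shows that $c_a[b]\ne i[b]$ with probability at most $2e^{-R/32}\le p/(3k\ell)$. Summing over the $\ell$ positions and adding the probability that $W>1/16$ gives $\Prob[c_a\neq i]\le 2p/(3k)$.
\end{proof}

The second lemma is standard. The expectation is computed in \cite{PV13}, and an entrywise bound of this kind is used in \cite{ZYJ14}. Put $\eta=\sqrt{\delta/(9k)}$.

\begin{lemma}\label{estimate}
With probability at least $1-p/3$, we have $|z_j-x_j|\le\eta$ for all $j\in L$.
\end{lemma}

\begin{proof}
The list $L$ is independent of $G$, so we may treat it as fixed. Let $j\in L$, let $g$ be a row of $G$, and let $\gamma=\inprod{g,x}\sim\mathcal N(0,1)$. The centered variables $g_j-x_j\gamma$ and $\gamma$ are jointly Gaussian and uncorrelated, hence independent. Therefore $X=g_j\,\sign(\gamma)$ has mean $x_j\E|\gamma|=\sqrt{2/\pi}\,x_j$. Since $|X|=|g_j|$, Lemma~\ref{chernoff} with $t=\sqrt{2/\pi}\,\eta$ gives
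\[ \Prob[|z_j-x_j|>\eta]\le2e^{-m\eta^2/(4\pi)}\le\frac p{3N}. \]
Take a union bound over the at most $N$ elements of $L$.
\end{proof}

It remains to put the two lemmas together.

\begin{proof}[Proof of Theorem~\ref{main}]
With probability at least $1-p$ the conclusions of Lemmas~\ref{list} and~\ref{estimate} both hold. Then $|S|=\min(k,|L|)\ge|H|$, so we can match each $i\in H\setminus S$ to a distinct $j\in S\setminus H$. Both lie in $L$ and the decoder preferred $j$, so $|z_i|\le|z_j|$. Hence $|x_i|\le|x_j|+2\eta$, and so $x_i^2\le2x_j^2+8\eta^2$. It follows that
\begin{align*}
\|x-\hat x\|_2^2&=\|x_S-z_S\|_2^2+\|x_{H\setminus S}\|_2^2+\|x_{[n]\setminus(H\cup S)}\|_2^2\\
&\le k\eta^2+\big(2\|x_{S\setminus H}\|_2^2+8k\eta^2\big)+\|x_{[n]\setminus(H\cup S)}\|_2^2\\
&\le\delta+2\|x_{[n]\setminus H}\|_2^2\ \le\ \delta+4\|x_{tail(k)}\|_2^2,
\end{align*}
where the last step is \eqref{light}.

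Both $R$ and $\log N$ are $\Oh(\Lambda)$, and $m=\Oh(\delta^{-1}k\Lambda)$. So $A$ has $RB(\ell+1)+m=\Oh(k(\log n+\delta^{-1})\Lambda)$ rows. The decoder spends $\Oh(N\ell R)$ time on votes, $\Oh(Nm)$ on averages and $\Oh(N\log N)$ on sorting, which gives the stated time.

Finally, let $p=1/(k\log n)$. Then $\Lambda=2(\log k+\log\log n)\le4\log n$, so
\[ \delta^{-1}\Lambda\le\delta^{-2}+\Lambda^2\le\delta^{-2}+4\Lambda\log n. \]
The number of rows is therefore $\Oh(k\log n(\log k+\log\log n)+\delta^{-2}k)$.
\end{proof}

\end{document}
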